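\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qu}[thm]{Question}

\newcommand{\defin}[1]{\emph{\textcolor{red!65!black}{#1}}}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\bn}{bn}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sm}{\smallsetminus}

\title{\MakeUppercase{Basis Number and Pathwidth: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Miraftab, Morin, and Yuditsky proved that every graph $G$ has basis number at most $4\pw(G)$, where $\pw(G)$ is the pathwidth of $G$. We give a short proof of the stronger bound $\pw(G)+1$. We list the edges in the order in which a path decomposition meets them, and take a cycle basis that minimizes the total distance between the first and last edges of its members. One exchange step and one dimension count show that this basis works. The same argument applies to path decompositions with adhesions of size at most $k$ and parts of basis number at most $b$, where it improves their bound of $b+O(k\log^2 k)$ to $b+2k-2$.
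\end{abstract}

\section{Introduction}

Let $G$ be a graph.\footnote{Graphs are finite, simple, and undirected, and have at least one vertex.} We regard the subsets of $E(G)$, and likewise those of $V(G)$, as vectors over $\F_2$, so that the \defin{sum} $X\oplus Y$ of two sets is their symmetric difference. A set $X\subseteq E(G)$ is \defin{Eulerian} if every vertex is incident to an even number of edges of $X$. The Eulerian sets form a vector space, the \defin{cycle space} of $G$, and a \defin{cycle basis} of $G$ is a basis of this space. The \defin{ply} of a family of edge sets is the largest number of its members that have an edge in common. The \defin{basis number} $\bn(G)$ is the smallest ply of a cycle basis of $G$.

This parameter was introduced by Schmeichel \cite{schmeichel}, following Mac~Lane's theorem \cite{maclane} that the planar graphs are exactly the graphs with basis number at most $2$. For arbitrary $n$-vertex graphs, Freedman and Hastings \cite{freedman.hastings} obtained the bound $O(\log^2 n)$, and Knauer \cite{knauer} recently improved this to the optimal $O(\log n)$. Geniet and Giocanti \cite{geniet.giocanti} showed that the basis number is bounded on every class of graphs that excludes a fixed minor. The first stage of their proof concerns path decompositions, which are the subject of this note.

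A \defin{path decomposition} of $G$ is a sequence $B_0,\ldots,B_n$ of sets, called \defin{bags}, with union $V(G)$, such that (i)~the two endpoints of each edge lie in a common bag; and (ii)~$B_i\cap B_\ell\subseteq B_j$ whenever $i\le j\le \ell$. Its \defin{width} is one less than the size of its largest bag, and the \defin{pathwidth} $\pw(G)$ is the smallest width among the path decompositions of $G$. Geniet and Giocanti bound $\bn(G)$ by a doubly-exponential function of $\pw(G)$. Independently, Miraftab, Morin, and Yuditsky found a linear bound:

\begin{thm}[Miraftab, Morin, and Yuditsky \cite{mmy}]\label{original}
  Every graph $G$ satisfies $\bn(G)\le 4\pw(G)$.
\end{thm}

Their proof adds the vertices one at a time while maintaining a spanning forest. At each step it applies Mac~Lane's theorem, removes heavily used edges from the forest, and verifies a family of inequalities about a topological minor of the forest. They also indicate a second proof along similar lines, in which the oldest edges are removed instead. In Section~\ref{proof_of_main} we prove the following bound without induction, spanning forests, or planarity:

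\begin{thm}\label{main}
  Every graph $G$ satisfies $\bn(G)\le \pw(G)+1$.
\end{thm}

Theorem~\ref{main} implies Theorem~\ref{original}: if $\pw(G)=0$ then $G$ has no edges and $\bn(G)=0$, and otherwise $\pw(G)+1\le 4\pw(G)$.

The second result of \cite{mmy} allows large bags, provided that consecutive bags have small intersections. Under the hypotheses below (with $k\ge 2$), it gives $\bn(G)\le b+O(k\log^2 k)$, by way of the Freedman--Hastings theorem. Our argument removes both that dependence and the logarithmic factors, as we show in Section~\ref{proof_of_adhesions}.

\begin{thm}\label{adhesions}
  Let $B_0,\ldots,B_n$ be a path decomposition of a graph $G$, and define $H_0:=G[B_0]$ and $H_i:=G[B_i]-E(G[B_{i-1}\cap B_i])$ for $1\le i\le n$. Suppose that $k\ge 1$ and $b\ge 0$ are integers such that
  \begin{enumerate}
    \item[(a)] $|B_{i-1}\cap B_i|\le k$ for $1\le i\le n$; and
    \item[(b)] $\bn(H_i)\le b$ for $0\le i\le n$.
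  \end{enumerate}
  Then $\bn(G)\le b+2k-2$.
\end{thm}

The bases that we use come from coding theory, where they are called \emph{trellis-oriented} or \emph{minimal-span} generator matrices; see Forney \cite{forney}, Kschischang and Sorokine \cite{kschischang.sorokine}, and McEliece \cite{mceliece}. Lemma~\ref{exchange} below is a form of the known fact that the rows of such a matrix that are active at a position determine the size of the minimal trellis at that position. Kashyap \cite{kashyap} bounds the trellis complexity of a code derived from a graph by ordering the edges along a path decomposition, as we do. Our contribution is to notice that these ideas control the basis number, and to reduce them to a direct argument. A related bound is Knauer's observation \cite{knauer} that a binary matroid of rank $r$ has basis number at most $r+1$, which he proves by repeatedly discarding the oldest element of a circuit. The proofs below use none of these results.

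\section{The Proofs}

For $X\subseteq E(G)$, let $\partial X$ be the set of vertices that are incident to an odd number of edges of $X$. The map $\partial$ is linear, its kernel is the cycle space, and $|\partial X|$ is always even. If $C$ is Eulerian and $X\subseteq C$, then $\partial X=\partial(C\sm X)$, so
\begin{equation}\label{boundary}
  \text{each vertex of $\partial X$ is incident to an edge of $X$ and to an edge of $C\sm X$.}
\end{equation}

Suppose that each edge of $G$ has an integer \defin{label}. For a real number $x$, let $X_{<x}$ and $X_{>x}$ be the sets of edges of $X$ with labels less than $x$ and greater than $x$, respectively. If $X$ is non-empty, with smallest label $p$ and largest label $q$, then the \defin{span} of $X$ is $q-p$, and $X$ is \defin{active} at $x$ if $p\le x\le q$. A \defin{minimal-span basis} is a cycle basis for which the sum of the spans of its members is as small as possible.

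\begin{lem}\label{exchange}
  Let $\BB$ be a minimal-span basis, let $x$ be a real number, and let $Z$ be the sum of a non-empty set $\cS\subseteq\BB$ whose members are all active at $x$. If no edge of $Z$ has label $x$, then $Z_{<x}$ is not Eulerian.
\end{lem}

\begin{proof}
  Suppose that $Z_{<x}$ is Eulerian. Then so is $Z_{>x}=Z\oplus Z_{<x}$. Choose $C\in\cS$ with the largest span, $s$. Since $\BB$ is linearly independent, $\BB\sm\{C\}$ does not generate $Z$, so it fails to generate some $Y\in\{Z_{<x},Z_{>x}\}$. Hence $Y$ is non-empty, and replacing $C$ by $Y$ in $\BB$ gives another cycle basis.

  Every member of $\cS$ is active at $x$ and has span at most $s$, so all labels in $Z$ lie in $[x-s,x+s]$. The labels in $Y$ therefore all lie in $[x-s,x)$ or all lie in $(x,x+s]$. Thus $Y$ has span less than $s$, contrary to the minimality of $\BB$.
\end{proof}

Given a path decomposition $B_0,\ldots,B_n$, we follow \cite{mmy} and call the smallest $i$ such that $B_i$ contains both endpoints of an edge the \defin{birth time} of that edge.

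\subsection{Proof of Theorem~\ref{main}}
\label{proof_of_main}

\begin{proof}
  Fix a path decomposition $B_0,\ldots,B_n$ of width $t:=\pw(G)$. Label the edges $1,\ldots,|E(G)|$ in non-decreasing order of birth time, and let $\BB$ be a minimal-span basis. Suppose that some edge $e$, with label $x$ and birth time $j$, belongs to $t+2$ members of $\BB$.

  Let $C$ be one of these members. By \eqref{boundary}, each vertex of $\partial(C_{<x})$ is incident to an edge of birth time at most $j$ and to an edge of birth time at least $j$, so it belongs to $B_j$. The even-sized subsets of $B_j$ form a vector space $W$ of dimension $|B_j|-1\le t$. Hence the $t+2$ vectors
  \[
     \bigl(\partial(C_{<x}),\,1\bigr)\in W\times\F_2
  \]
  are linearly dependent. Let $\cS$ be a non-empty set of these members whose vectors sum to zero, and let $Z$ be the sum of $\cS$. The first coordinate shows that $Z_{<x}$ is Eulerian. The second shows that $|\cS|$ is even, so $Z$ does not contain $e$, the only edge with label $x$. Every member of $\cS$ contains $e$ and is therefore active at $x$. This contradicts Lemma~\ref{exchange}, so $\BB$ has ply at most $t+1$.
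\end{proof}

\subsection{Proof of Theorem~\ref{adhesions}}
\label{proof_of_adhesions}

\begin{proof}
  This time, label each edge with its birth time. By property~(ii) of path decompositions, the edges with label $i$ are exactly the edges of $H_i$. Let $\BB$ be a minimal-span basis.

  We first show that at most $k-1$ members of $\BB$ are active at $x:=i-\frac12$, for each integer $i$. None is active unless $1\le i\le n$. In that case, \eqref{boundary} and property~(ii) show that $\partial(C_{<x})$ is an even-sized subset of $B_{i-1}\cap B_i$ for each $C\in\BB$. By~(a), these subsets form a space of dimension at most $k-1$. So if $k$ members were active at $x$, then some non-empty set of them would have a sum $Z$ with $\partial(Z_{<x})=\emptyset$. Since no edge has label $x$, this would contradict Lemma~\ref{exchange}.

  Now let $\BB^+$ consist of the members of $\BB$ with positive span and, using~(b), let $\Lambda_i$ be a cycle basis of $H_i$ with ply at most $b$. Each member of $\BB\sm\BB^+$ is contained in a single $H_i$ and is therefore generated by $\Lambda_i$. Hence $\BB^+\cup\Lambda_0\cup\cdots\cup\Lambda_n$ generates the cycle space of $G$, and so contains a cycle basis.

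  An edge of $H_i$ belongs to at most $b$ members of $\Lambda_i$ and to no member of $\Lambda_j$ for $j\ne i$. Each member of $\BB^+$ that contains this edge is active at $i-\frac12$ or at $i+\frac12$, so there are at most $2(k-1)$ such members. Therefore $\bn(G)\le b+2k-2$.
\end{proof}

\section{Conclusions}

Both proofs rest on the same point: edge sets that are active at $x$ and have span at most $s$ lie within distance $s$ of $x$, so cutting their sum at $x$ leaves two pieces of span less than $s$. This uses the linear order of the bags, and we do not know how to adapt it to tree decompositions. In particular, it does not settle the conjecture of Miraftab, Morin, and Yuditsky \cite{mmy} that the basis number is at most linear in the treewidth.

For pathwidth $3$, Theorem~\ref{main} is within one of the truth, since $K_{3,3}$ has pathwidth $3$ and is not planar. For large pathwidth, the best lower bound that we know is logarithmic. It comes from $n$-vertex cubic graphs of logarithmic girth, which have pathwidth less than $n$ and basis number $\Omega(\log n)$ (see \cite{knauer}). A positive answer to the next question would close this gap and strengthen Knauer's $O(\log n)$ bound.

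\begin{qu}
  Is $\bn(G)\in O(\log t)$ for every graph $G$ of pathwidth $t\ge 2$?
\end{qu}

\end{document}
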